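\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\op}{\operatorname}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\M}{{\rm M}}
\newcommand{\R}{{\rm R}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Homeomorphism types of moduli of principal bundles]{Homeomorphism types of
moduli of principal bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact connected Riemann surface of genus $g\geq 3$. For a simple complex algebraic
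group $G$ and any $\delta\in\pi_1(G)$, we prove that the topological space underlying the moduli
space of semistable principal $G$--bundles of type $\delta$ determines $g$, $G$ and $\delta$. For
$\delta=0$ we classify these spaces up to homeomorphism for all connected reductive groups. Here the
group is no longer determined: there are non-isomorphic semisimple groups whose moduli spaces are
homeomorphic in every genus. We show that all the coincidences arise by applying a separate
homeomorphism of the surface to each simple factor, together with an automorphism of the central
torus of the moduli space. The same classification holds for the identity components of the complex
character varieties. In particular, two of these are isomorphic as algebraic varieties as soon as
they are homeomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected Riemann surface of genus $g$, and let $G$ be a connected reductive
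complex algebraic group. For $\delta\in\pi_1(G)$, written additively, denote by $\M^\delta_G(X)$ the
moduli space of semistable principal $G$--bundles on $X$ of topological type $\delta$. As a
topological space it depends only on $(g,\,G,\,\delta)$. We ask how much of this triple can be read
off from the space.

The fundamental group gives very little. By a theorem of Biswas, Mukhopadhyay and Paul \cite{BMP},
obtained for $\delta=0$ in \cite{BLR}, the space $\M^\delta_G(X)$ is simply connected whenever $G$
is semisimple. On the other hand, Harder and Narasimhan \cite{HN} showed that Betti numbers
distinguish the smooth moduli spaces of vector bundles of different coprime degrees, apart from the
obvious identifications. Our first result extends their conclusion to all simple groups, where the
moduli spaces are singular. A simple group is allowed to have a finite center. \emph{All Riemann
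surfaces in this paper have genus at least three.}

\begin{theorem}\label{thmA}
Let $G$ and $G'$ be simple. Then $\M^\delta_G(X)$ and $\M^{\delta'}_{G'}(X')$ are homeomorphic if and
only if $X$ and $X'$ have the same genus and there is an isomorphism $G\longrightarrow G'$ taking
$\delta$ to $\delta'$.
\end{theorem}

This statement is false for semisimple groups, and our main result gives the correct one for
$\delta=0$. Fix a maximal torus $T\subset G$, with cocharacter lattice $X_*(T)$, and write
$$
X_*(T)\otimes\Q\,=\,\ft_0\oplus\ft_1\oplus\cdots\oplus\ft_m\,,
$$
where $\ft_0$ corresponds to the center of $G$ and $\ft_1,\dots,\ft_m$ to the simple factors. Put
$$
H\,:=\,H^1(X,\,\Z)\,,\qquad \Lambda\,:=\,H\otimes X_*(T)\,.
$$
A prime indicates the same objects for a second pair $(X',\,G')$.

\begin{definition}
An isomorphism $\varphi:\Lambda\longrightarrow\Lambda'$ is \emph{admissible} if $m=m'$ and, after
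renumbering the simple factors, $\varphi_\Q$ maps $H\otimes\ft_0$ onto $H'\otimes\ft'_0$, and its
restriction to $H\otimes\ft_i$ for $i\geq1$ has the form $\varphi_i\otimes\sigma_i$, where
\begin{itemize}
\item $\sigma_i:\ft_i\longrightarrow\ft_i'$ is an isomorphism taking the coroots onto the coroots, and
\item $\varphi_i:H\longrightarrow H'$ is an isomorphism multiplying the cup product by a sign
$\epsilon_i=\pm1$.
\end{itemize}
\end{definition}

Let $\R_G(X)$ be the connected component of the trivial representation in the character variety
$\Hom(\pi_1(X),\,G)/\!\!/G$. It is homeomorphic to the moduli space of topologically trivial
semistable $G$--Higgs bundles on $X$ \cite{Si}. We prove the following (see Section \ref{sec3}).

\begin{theorem}\label{thmB}
For connected reductive groups $G$ and $G'$, the following four are equivalent:
\begin{enumerate}
\item $\M^0_G(X)$ and $\M^0_{G'}(X')$ are homeomorphic.
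\item $\R_G(X)$ and $\R_{G'}(X')$ are homeomorphic.
\item $\R_G(X)$ and $\R_{G'}(X')$ are isomorphic as algebraic varieties.
\item There is an admissible isomorphism $\Lambda\longrightarrow\Lambda'$.
\end{enumerate}
\end{theorem}

The maps $\varphi_i$ for different factors need not agree, and this produces unexpected
homeomorphisms. For $k\in(\Z/n\Z)^\times$, consider the groups
$$
A_k\,:=\,(\op{SL}_n\times\op{SL}_n)/\{(z,\,z^k)\}\,,\qquad
B_k\,:=\,(\op{SL}_n\times\mathbb G_m)/\{(z,\,z^k)\}\,,
$$
where $z$ runs over the $n$-th roots of unity; thus $B_1\cong\op{GL}_n$. We have $A_k\cong A_l$ if
and only if $l=\pm k^{\pm1}$, and $B_k\cong B_l$ if and only if $l=\pm k$.

\begin{corollary}\label{corC}
\mbox{}
\begin{enumerate}
\item $\M^0_{A_k}(X)$ and $\M^0_{A_l}(X)$ are homeomorphic if and only if $l^2=\pm k^{\pm2}$ in
$\Z/n\Z$.
\item $\M^0_{B_k}(X)$ and $\M^0_{B_l}(X)$ are homeomorphic if and only if $l^{2g}=\pm k^{2g}$ in
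$\Z/n\Z$.
\item For $n=5$, the projective varieties $\M^0_{A_1}(X)$ and $\M^0_{A_2}(X')$ are homeomorphic
whenever $X$ and $X'$ have the same genus, but they are never isomorphic.
\item Let $G$ be semisimple, with no factor $\op{SL}_n$ in its universal cover for $n=5$ or
$n\geq7$. If $\M^0_{G'}(X')$ is homeomorphic to $\M^0_G(X)$, then $G'\cong G$.
\end{enumerate}
\end{corollary}

The corresponding questions for algebraic isomorphisms are the subject of Torelli theorems; see
\cite{BH} and \cite{ABG}. Biswas and Hoffmann \cite{BH} identify the smooth locus of
$\M^\delta_G(X)$ with the regularly stable locus, and recover the curve from the strictly semistable
locus. We follow their plan of looking inside the singular locus. A homeomorphism, however, has no
obvious reason to preserve that locus, since a singular variety can be a topological manifold.
Topological singularities of the character varieties of free groups are studied in \cite{GLR}.

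Here is the idea of the proofs. We first show that the moduli space is a topological manifold
exactly along the regularly stable locus. Near any point, this locus has the low homotopy groups of
the classifying space of the automorphism group of the point, taken modulo the center. So a
homeomorphism preserves the set of bundles whose automorphism group is a torus of the largest
possible dimension. For $\delta=0$, this set has fundamental group $\Lambda\rtimes W$, where $W$ is
the Weyl group. The coroots are then recovered from the nearby singularities, and the cup product
from the second cohomology of the moduli space. For $\delta\neq0$, the dimension of the same set
essentially determines $\delta$ outside type $A$. In type $A$ we use the method of \cite{HN}.

We do not obtain the classification for non-simple groups when $\delta\neq0$, nor a classification
up to homotopy equivalence. Genus two has to be left out of our argument: there
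$\M^0_{\op{SL}_2}(X)$ is the projective space ${\mathbb C}{\mathbb P}^3$, in which the strictly
semistable locus is invisible.

\section{The regularly stable locus}\label{sec2}

\subsection{Notation}\label{notation}

Write $\pi:=\pi_1(X)$, with standard generators $a_1,b_1,\dots,a_g,b_g$. Let $Z$ be the center of
$G$, let $\fg$ be its Lie algebra, and let $K\subset G$ be a maximal compact subgroup. Throughout,
$\delta$ is a torsion element of $\pi_1(G)$; this covers both Theorem \ref{thmA} and Theorem
\ref{thmB}. Dimensions and codimensions are complex unless stated otherwise.

The moduli stack of principal $G$--bundles of type $\delta$ is denoted by $\mathcal M^\delta_G$. By
\cite{Ra1}, \cite{Ra2}, the space $\M^\delta_G(X)$ is an irreducible projective variety of dimension
$(g-1)\dim G+\dim Z$, and it is homeomorphic to the connected component of $\Hom(\pi,\,K)/K$ of type
$\delta$. The scheme $\Hom(\pi,\,G)$ has pure dimension
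\begin{equation}\label{e1}
(2g-1)\dim G+\dim Z\,,
\end{equation}
and its connected components are irreducible and are indexed by the torsion elements of $\pi_1(G)$
\cite{Li}. It is cut out locally by $\dim\,[G,G]$ equations in $G^{2g}$, so it is a local complete
intersection.

Each component contains a representation whose image is dense in $K$. Indeed, send $a_1,a_2$ to
topological generators of $K$, send $a_3,b_3$ to a commuting pair of $[K,K]$ whose lifts to the
universal cover have commutator $\delta$, and send the other generators to $1$.

In this section $Y$ stands for either $\M^\delta_G(X)$ or $\R_G(X)$. A point $x\in Y$ is given by a
completely reducible representation $\rho$, which is unitary in the first case. Let
$$
\Gamma_x\,\subset\,G/Z
$$
be the quotient by $Z$ of the centralizer of $\rho$ in $G$. It is a reductive group. In the first
case it equals $\op{Aut}(E)/Z$, where $E$ is the polystable bundle defined by $\rho$. The point $x$,
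and likewise $E$ or $\rho$, is called \emph{regularly stable} if $\Gamma_x$ is trivial. These points
form a Zariski open subset $Y^{rs}\subset Y$.

Let $L\subset G$ be a Levi subgroup, with center $Z(L)$. The general point of any component of the
moduli space of (unitary, respectively complex) representations in $L$ maps to a point $x$ with
\begin{equation}\label{e2}
\Gamma_x\,=\,Z(L)/Z\,.
\end{equation}
This is because \eqref{e2} holds for the Zariski dense representations constructed above, and it is
a constructible condition which is open by the slice theorem \cite{Lu}. The group in \eqref{e2} is a
torus, being the center of a Levi subgroup of an adjoint group.

\subsection{Codimension estimates}

\begin{lemma}\label{lem1}
\mbox{}
\begin{enumerate}
\item The complement of the regularly stable locus in $\mathcal M^\delta_G$ has codimension at least
two. The codimension is at least three if $G$ is simple and $\dim\M^\delta_G(X)>6$.
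\item The complement of the regularly stable locus in $\Hom(\pi,\,G)$ has codimension at least two,
and the singular locus of $\Hom(\pi,\,G)$ has codimension at least four.
\item The complement of $Y^{rs}$ in $Y$ has codimension at least three. Near a point $x$ with
$\Gamma_x$ finite, its codimension is at least four.
\end{enumerate}
\end{lemma}

\begin{proof}
First take a point with $\Gamma_x$ finite, and an element $1\neq\gamma\in\Gamma_x$. The eigenbundles
of $\gamma$ in $\op{ad}E$ with eigenvalue different from $1$ are flat and have no nonzero sections.
By Riemann--Roch, the fixed subspace of $\gamma$ in $H^1(X,\,\op{ad}E)$ has codimension
\begin{equation}\label{e3}
(g-1)(\dim\fg-\dim\fg^\gamma)\,\geq\,2(g-1)\,\geq\,4\,.
\end{equation}
For $H^1(\pi,\,\fg)$ the codimension is twice this number. It remains to consider the bundles which
are not stable, and the reducible representations.

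Let $P$ be a maximal parabolic subgroup with Levi factor $L$, and put $u:=\dim G/P$. A bundle which
is not stable has a reduction $E_P$ to some such $P$ with $\deg\op{ad}E_P\geq0$. These $P$--bundles
form a stack of dimension at most $(g-1)\dim P$. So their image in $\mathcal M^\delta_G$ has
codimension at least
\begin{equation}\label{e4}
(g-1)u\,.
\end{equation}
For simple $G$ this number is at least three unless $g=3$ and $\dim G=3$. This proves (1).

The image in $\M^\delta_G(X)$ of a moduli space for $L$ has codimension at least $2(g-1)u-1\geq3$.
For $\R_G(X)$ the bound is doubled. This proves (3).

An isogeny induces an \'etale map of representation schemes, so in (2) we may take $G$ to be simple
and adjoint. The fibers of $\Hom(\pi,\,P)\longrightarrow\Hom(\pi,\,L)$ have dimension at most $2gu$.
By \eqref{e1} for $L$ and $G$, the representations conjugate into $P$ have codimension at least
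$(2g-3)u-1$. This is at least two, and it is at least five unless $G=\op{PGL}_2$. The scheme
$\Hom(\pi,\,G)$ is smooth wherever $\fg^\pi=0$, and in particular at irreducible representations.
For $\op{PGL}_2$, the representations fixing a nonzero vector of $\fg$ form a set of dimension at
most $2g+2$, whose codimension is at least $4g-5$.
\end{proof}

\subsection{Local homotopy groups}

We recall the local structure of $Y$ at a point $x$. There is an affine cone $C$ with a linear
action of $\Gamma_x$, whose germ at the vertex is equivariantly isomorphic to a slice at $x$, so that
\begin{equation}\label{e5}
(Y,\,x)\,\cong\,(C/\!\!/\Gamma_x,\,0)
\end{equation}
as analytic germs. For $Y=\M^\delta_G(X)$ we have $C=H^1(X,\,\op{ad}E)$ by \cite{Lu}. For
$Y=\R_G(X)$, the cone $C\subset H^1(\pi,\,\fg)$ is defined by the vanishing of the cup square
(\cite{GM}, \cite[Section 10]{Si}). In both cases $C$ is a vector space when $\Gamma_x$ is finite.
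Under \eqref{e5}, the subset $Y^{rs}$ corresponds to $C^\circ/\Gamma_x$, where $C^\circ\subset C$
consists of the points with closed orbit and trivial stabilizer.

The scaling action on $C$ gives a basis of contractible neighborhoods $N$ of $x$ for which the
inclusions $N\cap Y^{rs}\hookrightarrow C^\circ/\Gamma_x$ are homotopy equivalences. Hence the
homotopy and homology groups of $C^\circ/\Gamma_x$ depend only on the germ at $x$ of the pair of
topological spaces $(Y,\,Y^{rs})$. We call them the \emph{local groups of $Y^{rs}$ at $x$}.

\begin{lemma}\label{lem2}
The space $C^\circ/\Gamma_x$ is connected, and
$$
\pi_1(C^\circ/\Gamma_x)\,\cong\,\pi_0(\Gamma_x)\,,\qquad
\pi_2(C^\circ/\Gamma_x)\,\cong\,\pi_1(\Gamma_x)\,.
$$
\end{lemma}

\begin{proof}
As $C^\circ\longrightarrow C^\circ/\Gamma_x$ is a principal bundle, it is enough to show that
$C^\circ$ is $2$--connected. By Lemma \ref{lem1}, the cone $C$ is a local complete intersection, its
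singular locus has codimension at least four, and $C\setminus C^\circ$ has codimension at least two.

If $F$ is a closed analytic subset of codimension at least $c$ in a local complete intersection $V$,
then the pair $(V,\,V\setminus F)$ is $(c-1)$--connected; this is the statement that the rectified
homotopical depth of $V$ equals its dimension \cite{HL}. Since $C$ is contractible, its smooth locus
is therefore $2$--connected. Removing a closed analytic subset of codimension at least two from a
complex manifold does not change $\pi_j$ for $j\leq2$.
\end{proof}

\subsection{The manifold locus}

\begin{proposition}\label{prop1}
The largest open subset of $Y$ which is a topological manifold is $Y^{rs}$.
\end{proposition}

\begin{proof}
Call this open subset $U$. It contains $Y^{rs}$, which is smooth. Suppose that $Y\setminus Y^{rs}$
has codimension at least $c$ near a point $x\in U$. For a small contractible neighborhood
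$N\subset U$ of $x$, duality in the manifold $N$ gives
$$
H_j(N,\,N\cap Y^{rs})\,\cong\,H^{2\dim Y-j}_c(N\setminus Y^{rs})\,=\,0\qquad(j<2c)\,.
$$
Hence
\begin{equation}\label{e6}
H_j(C^\circ/\Gamma_x,\,\Z)\,=\,0\qquad(1\leq j\leq2c-2)\,.
\end{equation}

Assume that $U$ contains a point with infinite $\Gamma_x$. This point comes from a maximal proper
Levi subgroup. As $U$ is open, \eqref{e2} shows that $U$ also contains a point $x$ with
$\Gamma_x\cong\mathbb G_m$. At that point $H_2(C^\circ/\Gamma_x,\,\Z)=\Z$ by Lemma \ref{lem2}. This
contradicts \eqref{e6} and Lemma \ref{lem1}(3).

So all the groups $\Gamma_x$ with $x\in U$ are finite. If some of them is nontrivial, choose a
nontrivial one of least order. Then $\Gamma_x$ acts freely on the complement of its fixed subspace
in the vector space $C$. Let $c\geq4$ be the codimension of this subspace. The space
$C^\circ/\Gamma_x$ is homotopy equivalent to $S^{2c-1}/\Gamma_x$, so \eqref{e6} gives
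$$
H_1(\Gamma_x,\,\Z)\,=\,H_3(\Gamma_x,\,\Z)\,=\,0\,.
$$
By a theorem of Zassenhaus, the only nontrivial perfect finite group with a free linear action on a
sphere is $\op{SL}_2(\mathbb F_5)$ \cite[Section 6.2]{Wo}. This group acts freely on $S^3$, so its
third homology is $\Z/120\Z$. This is a contradiction, and therefore $U=Y^{rs}$.
\end{proof}

Let $r(x)$ denote the dimension of the center of the identity component of $\Gamma_x$. It is the
rank of $\pi_1(\Gamma_x)$. Proposition \ref{prop1} and Lemma \ref{lem2} together give the following.

\begin{corollary}\label{cor1}
A homeomorphism $f:Y\longrightarrow Y'$ between two of the spaces under consideration maps $Y^{rs}$
onto $Y'^{\,rs}$. For every $x\in Y$ we have $r(f(x))=r(x)$ and
$\pi_0(\Gamma_{f(x)})\cong\pi_0(\Gamma_x)$.
\end{corollary}

\section{Topologically trivial bundles}\label{sec3}

In this section we prove Theorem \ref{thmB} and Corollary \ref{corC}. Let $S$ be the identity
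component of $Z$. Let $G_1,\dots,G_m$ be the simply connected covers of the simple factors of $G$,
and let $Q_i\subset\ft_i$ be the coroot lattice of $G_i$. We take $K$ so that $T\cap K$ is a maximal
torus of $K$.

\subsection{Construction of the homeomorphisms}

\begin{proposition}\label{prop2}
An admissible isomorphism $\varphi$ gives rise to a homeomorphism
$\M^0_G(X)\longrightarrow\M^0_{G'}(X')$ and to an isomorphism of varieties
$\R_G(X)\longrightarrow\R_{G'}(X')$.
\end{proposition}

\begin{proof}
Let $F$ be the kernel of the isogeny $S\times\prod_iG_i\longrightarrow G$. The topologically trivial
representations in $G$ are those which lift along this isogeny, and the lifts form a torsor under
$H^1(X,\,F)$. So, as in \cite{LR} and \cite{BMP},
\begin{equation}\label{e7}
\R_G(X)\,=\,\Big(\Hom(\pi,\,S)\times\prod_{i=1}^m\R_{G_i}(X)\Big)\Big/H^1(X,\,F)\,,
\end{equation}
and $\M^0_G(X)$ has the same description in terms of the compact groups. Moreover,
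$$
H^1(X,\,F)\,=\,\Lambda\Big/\Big((H\otimes X_*(S))\oplus\bigoplus_{i=1}^m(H\otimes Q_i)\Big)\,.
$$
An element $\lambda\in\Lambda$, with components $\lambda_i\in H\otimes\ft_i$, acts on the $i$-th
factor of \eqref{e7} as multiplication by the homomorphism $\exp(2\pi\sqrt{-1}\lambda_i)$ from the
surface group to the center of that factor.

Since $H\otimes X_*(S)=\Lambda\cap(H\otimes\ft_0)$, the map $\varphi$ induces an isomorphism of
algebraic tori $\Hom(\pi,\,S)\longrightarrow\Hom(\pi',\,S')$. Now let $i\geq1$. The mapping class
group surjects onto $\op{Sp}(2g,\Z)$, and a reflection of the surface reverses the cup product.
Hence there is a homeomorphism $X'\longrightarrow X$ inducing $\varphi_i$. There is also an
isomorphism $G_i\longrightarrow G'_i$ which induces $\sigma_i$ and respects the maximal compact
subgroups. The two together define an isomorphism $\R_{G_i}(X)\longrightarrow\R_{G'_i}(X')$.

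The product of these $m+1$ isomorphisms preserves the unitary representations, and it carries the
action of $\lambda$ to the action of $\varphi(\lambda)$. So it descends to the quotients.
\end{proof}

Thus (4) implies (1) and (3) in Theorem \ref{thmB}, while (3) evidently implies (2). From now on let
$$
f\,:\,Y\,\longrightarrow\,Y'
$$
be a homeomorphism as in (1) or in (2). We shall construct an admissible isomorphism from it.

\subsection{The abelian locus}

Put $\TT:=\Hom(\pi,\,T\cap K)$ if $Y=\M^0_G(X)$, and $\TT:=\Hom(\pi,\,T)$ if $Y=\R_G(X)$. In both
cases $\pi_1(\TT)=\Lambda$. Two elements of $\TT$ which are conjugate in $G$ are conjugate under the
Weyl group $W$, and the natural map identifies $\TT/W$ with a closed subspace of $Y$. Consider the
dense open subsets
$$
\TT^\circ\,\subset\,\TT^{r}\,\subset\,\TT\,,
$$
where $\TT^\circ$ is the locus on which $W$ acts freely, and $\TT^r$ consists of those $\rho$ for
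which $\alpha\circ\rho\neq1$ for every root $\alpha$.

\begin{lemma}\label{lem3}
The map $f$ takes $\TT/W$ onto $\TT'/W'$. Its restriction lifts to a homeomorphism
$\widetilde f:\TT\longrightarrow\TT'$ which is equivariant for an isomorphism $W\longrightarrow W'$
and satisfies $\widetilde f(\TT^r)=\TT'^{\,r}$.
\end{lemma}

\begin{proof}
The centralizer of $\rho\in\TT$ is generated by $T$, the root subgroups for the roots with
$\alpha\circ\rho=1$, and representatives of the stabilizer of $\rho$ in $W$. The function $r$ on $Y$
is at most the rank of $G/Z$, with equality at $x$ exactly when the identity component of $\Gamma_x$
is a maximal torus. In that case the representation is conjugate into $T$. Consequently $\TT^r/W$ is
the set on which $r$ is maximal, and $\TT^\circ/W$ is the part of this set on which $\Gamma_x$ is
connected. By Corollary \ref{cor1}, both sets are preserved by $f$, and so is their closure $\TT/W$.

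The fixed locus of a nontrivial element of $W$ has real codimension at least $2g$ in $\TT$. Hence
$$
\pi_1(\TT^\circ/W)\,=\,\Lambda\rtimes W\,.
$$
As $W$ acts faithfully on $\Lambda$, the subgroup $\Lambda$ is the set of elements having finitely
many conjugates. So $f_*$ maps $\Lambda$ onto $\Lambda'$, and $f$ lifts to an equivariant
homeomorphism $\widetilde f:\TT^\circ\longrightarrow\TT'^{\,\circ}$.

Take $\rho\in\TT$, and choose disjoint small neighborhoods of the finitely many points of $\TT'$
lying over $f([\rho])$. If $N$ is a sufficiently small ball around $\rho$, then
$\widetilde f(N\cap\TT^\circ)$ lies in their union. It lies in only one of them, because
$N\cap\TT^\circ$ is connected. So $\widetilde f$ extends continuously to $\TT$. The same holds for
its inverse, and the lemma follows.
\end{proof}

Let
$$
\varphi\,:=\,\widetilde f_*\,:\,\Lambda\,\longrightarrow\,\Lambda'\,.
$$
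It is equivariant for $W\cong W'$, so $\varphi_\Q$ maps the invariant subspace $H\otimes\ft_0$ onto
$H'\otimes\ft'_0$. If $W$ is trivial, then $\varphi$ is already admissible. So assume that $W$ is
nontrivial.

\subsection{The coroots}

The action of $W$ on $X_*(T)$ does not determine $G$; it is the same for $\op{SO}_{2n+1}$ and
$\op{Sp}_{2n}$. What is missing is the knowledge of which coroots are divisible by two, that is, the
marking of \cite{DW}. We read it off from $\TT^r$.

\begin{lemma}\label{lem4}
We have $g=g'$ and $m=m'$. After renumbering, the restriction of $\varphi_\Q$ to $H\otimes\ft_i$,
$i\geq1$, is $\varphi_i\otimes\sigma_i$, where $\sigma_i$ takes the coroots onto the coroots and
$\varphi_i:H\longrightarrow H'$ is an isomorphism.
\end{lemma}

\begin{proof}
For $w\neq1$ the rank of $(w-1)\Lambda$ is at least $2g$, with equality precisely for the
reflections. So $g=g'$, and the isomorphism $W\longrightarrow W'$ takes the reflections onto the
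reflections. Suppose that it takes $s_\alpha$ to $s_{\alpha'}$. We claim that
\begin{equation}\label{e8}
\varphi(H\otimes\alpha^\vee)\,=\,H'\otimes\alpha'^{\,\vee}\,.
\end{equation}

Since $\langle\alpha,\alpha^\vee\rangle=2$, the coroot $\alpha^\vee$ is either primitive in $X_*(T)$
or twice a primitive element. Accordingly, $H\otimes\alpha^\vee$ is either the $(-1)$--eigenlattice
of $s_\alpha$ in $\Lambda$ or twice that lattice. To prove \eqref{e8} it suffices to check that the
same alternative holds for $\alpha$ and $\alpha'$.

A point $\rho\in\TT$ is fixed by $s_\alpha$ if and only if $\alpha\circ\rho$ takes values in the
kernel of $\alpha^\vee:\mathbb G_m\longrightarrow T$. If $\alpha^\vee$ is primitive, this kernel is
trivial, so $s_\alpha$ has no fixed point in $\TT^r$. If $\alpha^\vee=2\lambda$, then the kernel is
$\{\pm1\}$, and $T=\lambda(\mathbb G_m)\times\ker\alpha$. Take $\rho$ whose first component is a
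character of order two and whose second component is general. No root other than $\pm\alpha$ is
trivial on the torus $\ker\alpha$, so $\rho$ is a fixed point of $s_\alpha$ in $\TT^r$. The claim now
follows from Lemma \ref{lem3}.

The irreducible factors $W_i$ of $W$ correspond to the connected components of the graph in which
two reflections are joined when they do not commute. So they are matched with the factors $W'_i$,
and $\varphi_\Q$ maps $H\otimes\ft_i$ onto $H'\otimes\ft'_i$ by \eqref{e8}. The $W_i$--modules
$\ft_i$ and $\ft'_i$ are absolutely irreducible. By Schur's lemma, this map is therefore of the form
$\varphi_i\otimes\sigma_i$, with both factors defined over $\Q$ and $\sigma_i$ equivariant. Rescale
the two factors so that $\sigma_i(\alpha^\vee)=\alpha'^{\,\vee}$ for one root $\alpha$ of $G_i$.
Then $\varphi_i(H)=H'$ by \eqref{e8}. Applying \eqref{e8} to any other root $\beta$ of $G_i$, we
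obtain $\sigma_i(\beta^\vee)=\pm\beta'^{\,\vee}$.
\end{proof}

\subsection{The cup product}

Let $\theta_i$ be the alternating form on $H\otimes\ft_i$ given by the tensor product of the cup
product and the Killing form. A class $\xi\in H^2(Y,\,\Q)$ pulls back to a class on $\TT$, that is,
to an alternating form on $\Lambda_\Q$. Denote the restriction of this form to $H\otimes\ft_i$ by
$\xi_i$.

\begin{lemma}\label{lem5}
For every $\xi\in H^2(Y,\,\Q)$ and $i\geq1$, the form $\xi_i$ is a multiple of $\theta_i$. There is a
class $\xi$ for which all these multiples are nonzero.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of $X$. The abelian variety $J\otimes Q_i$ parametrizes the topologically
trivial bundles for a maximal torus of $G_i$, and it carries a universal family. The class $\xi_i$
is the pullback of $\xi$ along the composition
$$
J\otimes Q_i\,\longrightarrow\,\mathcal M^{ss}_{G_i}\,\longrightarrow\,\M^0_G(X)\,\longrightarrow\,Y\,,
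$$
where $\mathcal M^{ss}_{G_i}$ is the stack of semistable bundles. By Lemma \ref{lem1}(1) and
\cite{AB}, the space $H^2(\mathcal M^{ss}_{G_i},\,\Q)=H^2(\mathcal M_{G_i},\,\Q)$ is spanned by the
integral over $X$ of the characteristic class of the Killing form. The pullback of this class is a
multiple of $\theta_i$.

The space $Y$ is either the projective variety $\M^0_G(X)$, or it is homeomorphic to the
quasi-projective moduli space of Higgs bundles, with the unitary representations corresponding to
zero Higgs field. In both cases the map from $J\otimes Q_i$ to this variety is a finite morphism. So
the class of an ample line bundle has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
It remains to show that $\varphi$ is admissible. Choose $\xi'\in H^2(Y',\,\Q)$ as in the second part
of Lemma \ref{lem5}, and put $\xi:=f^*\xi'$. Then
\begin{equation}\label{e9}
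(\varphi_i\otimes\sigma_i)^*\xi'_i\,=\,\xi_i\,.
\end{equation}
As $\sigma_i$ preserves the Killing form, it follows that $\varphi_i$ multiplies the cup product by a
rational number. This number is $\pm1$, because $\varphi_i$ is an isomorphism between unimodular
lattices.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{corC}]
The reduction maps from $\op{Sp}(2g,\Z)$ and $\op{SL}(2g,\Z)$ to the corresponding groups over
$\Z/n\Z$ are surjective. Let $u\in(\Z/n\Z)^\times$, regarded as a scalar on $H/nH$. It follows that
$u$ lifts to an automorphism of $H$ multiplying the cup product by $\epsilon=\pm1$ if and only if
$u^2=\epsilon$, and that $u$ lifts to $\op{GL}(H)$ if and only if $u^{2g}=\pm1$. Recall also that the
automorphisms of the root system of $\op{SL}_n$ act on the center by $\pm1$.

For the group $A_k$, the quotient of $\Lambda$ by $H\otimes(Q_1\oplus Q_2)$ is the graph
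$$
\{(v,\,kv)\}\,\subset\,(H/nH)^{2}\,.
$$
So an admissible isomorphism for the pair $A_k$, $A_l$ exists if and only if there are automorphisms
$\varphi_1,\varphi_2$ of $H$, multiplying the cup product by signs $\epsilon_1,\epsilon_2$, such
that $\varphi_2\varphi_1^{-1}$ reduces to $\pm l/k$, or to $\pm(lk)^{-1}$ when the two factors are
interchanged. The square of this scalar is then $\epsilon_1\epsilon_2$. This proves (1). The proof
of (2) is the same, except that the factors cannot be interchanged and the map on the central factor
is an arbitrary element of $\op{GL}(H)$.

In (3), the spaces are homeomorphic because $2^2=-1$ in $\Z/5\Z$. Suppose that $f$ is an isomorphism
of varieties between them. Take $\xi'$ in \eqref{e9} to be ample; then $\xi$ is ample as well. So
$\xi_i$ and $\xi'_i$ are polarizations, and hence they are multiples of $\theta_i$ and $\theta'_i$ by
numbers of the same sign. This gives $\epsilon_1=\epsilon_2=1$, and therefore $2^2=1$ in $\Z/5\Z$,
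which is false.

For (4), use the maps $\sigma_i$ to identify the universal covers of $G$ and $G'$. Let $Z_i$ be the
center of $G_i$, and let $e_i$ be its exponent. Then $G$ and $G'$ are the quotients of $\prod_iG_i$
by subgroups $F,F'\subset\bigoplus_iZ_i$, and $\bigoplus_i(\varphi_i\otimes1)$ takes $H\otimes F$ to
$H'\otimes F'$.

Consider the category whose objects are the tuples $(V_1,\dots,V_m;\,D)$, where $V_i$ is a finite
$\Z/e_i\Z$--module and $D$ is a subgroup of $\bigoplus_iV_i\otimes Z_i$. A morphism is a tuple of
homomorphisms of the $V_i$ respecting $D$. This category is additive, its idempotents split, and its
endomorphism rings are finite. So the Krull--Schmidt theorem holds in it. The objects
$(\Z/e_1\Z,\dots,\Z/e_m\Z;\,F)$ and $(\Z/e_1\Z,\dots,\Z/e_m\Z;\,F')$ have isomorphic $2g$--fold direct
sums, and hence they are isomorphic. In other words, there are units $u_i\in(\Z/e_i\Z)^\times$ such
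that $(u_1,\dots,u_m)$ takes $F$ to $F'$. By hypothesis $e_i\in\{1,2,3,4,6\}$, so $u_i=\pm1$. The
Chevalley involution of $G_i$ acts on $Z_i$ by $-1$. Therefore $G\cong G'$.
\end{proof}

\section{Simple groups}\label{sec4}

We now prove Theorem \ref{thmA}. The ``if'' part is immediate from the description of the moduli
space by unitary representations. For the converse, let $G$ be simple and put
$\M:=\M^\delta_G(X)$. We have to recover $g$ and the isomorphism class of $(G,\,\delta)$ from the
topological space $\M$. By Corollary \ref{cor1}, we may use the subspace $\M^{rs}$ and the function
$r$.

\subsection{The genus and the fundamental group}

Let $\mathcal M^{rs}\subset\mathcal M^{ss}\subset\mathcal M^\delta_G$ be the regularly stable and the
semistable loci. The morphism $\mathcal M^{rs}\longrightarrow\M^{rs}$ is a gerbe banded by the finite
group $Z$, so it induces an isomorphism of rational cohomology. Recall from \cite{AB} that
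$H^*(\mathcal M^\delta_G,\,\Q)$ is the free graded commutative algebra on the K\"unneth components of
the basic characteristic classes of the universal bundle. In particular, its Poincar\'e series depends
only on $g$ and $\fg$, and its third Betti number is $2g$.

\begin{lemma}\label{lem6}
The space $\M$ determines $g$, the dimension of $G$, and the order of $\pi_1(G)$.
\end{lemma}

\begin{proof}
We have $\dim\M=(g-1)\dim G$. If this equals $6$, then $g=3$. Otherwise $b_3(\M^{rs})=2g$ by Lemma
\ref{lem1}(1). So $g$ and $\dim G$ are determined.

By Lemma \ref{lem1}(1) and \cite[Theorem 1.2]{BMP},
$$
\pi_1(\mathcal M^{rs})\,=\,\pi_1(\mathcal M^\delta_G)\,\cong\,H^1(X,\,\pi_1(G))\,.
$$
This is the group of connected components of the gauge group. The image of $Z$ in it is trivial: over
the $1$--skeleton of $X$ the bundle is trivial, and a constant map to the connected group $G$ induces
the zero map on fundamental groups. Hence $\pi_1(\M^{rs})\cong\pi_1(G)^{2g}$.
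\end{proof}

\subsection{The smallest Levi subgroup}

Represent $\delta$ by a cocharacter of $T$. Let $I$ be the set of simple roots $\alpha$ whose
fundamental weight $\varpi_\alpha$ satisfies $\langle\varpi_\alpha,\delta\rangle\notin\Z$, and let
$L=L_I$ be the corresponding standard Levi subgroup. This is the subgroup which appears in the study
of almost commuting pairs \cite{BFM}. Put
$$
s\,:=\,\dim Z(L)\,,\qquad t\,:=\,\dim\,[L,L]\,.
$$

\begin{lemma}\label{lem7}
The maximum of $r$ on $\M$ is $s$. The set on which it is attained has dimension $(g-1)(s+t)+s$.
Consequently $\M$ determines $s$ and $t$.
\end{lemma}

\begin{proof}
The torsion subgroup of $\pi_1(L_{I'})$, for a set $I'$ of simple roots, is represented by the
cocharacters in the rational span of the coroots of $I'$. So $\delta$ is the type of a flat bundle
induced from $L_{I'}$ if and only if $I'\supset I$.

For $x\in\M$, the representation lies in the centralizer of a maximal torus of $\Gamma_x$. This
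centralizer is conjugate to some $L_{I'}$ with $I'\supset I$. Hence $r(x)\leq s$, and equality forces
$x$ to come from a flat $L$--bundle. Conversely, by \eqref{e2}, a general flat $L$--bundle inducing
the type $\delta$ gives a point with $r(x)=s$. The moduli space of these $L$--bundles has dimension
$(g-1)\dim L+s$. Its map to $\M$ is generically finite, because two Zariski dense representations in
$L$ which are conjugate in $G$ are conjugate under the normalizer of $L$.
\end{proof}

We have $t=0$ if and only if $\delta=0$. In that case Theorem \ref{thmB} applies. For simple groups
an admissible isomorphism has the form $\varphi_1\otimes\sigma_1$, so $\sigma_1$ takes $X_*(T)$ onto
$X_*(T')$ and is an isomorphism of root data. This proves Theorem \ref{thmA} when $\delta=0$.

For $\delta\neq0$, the standard lists of fundamental weights give the following table. We regard
$B_2$ as $C_2$. By triality, all the nonzero classes for $D_4$ may be regarded as spinor classes.
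$$
\begin{array}{l|l|c|c|c}
\text{type of }G & \delta & [L,L] & s & t\\ \hline
A_{n-1},\ n=he & \text{order }e\geq2 & A_{e-1}^{h} & h-1 & (s+1)(e^2-1)\\
B_n,\ n\geq3 & \text{order }2 & A_1 & n-1 & 3\\
C_n,\ n\text{ even} & \text{order }2 & A_1^{s} & n/2 & 3s\\
C_n,\ n\geq3\text{ odd} & \text{order }2 & A_1^{s+1} & (n-1)/2 & 3s+3\\
D_n,\ n\geq5 & \text{vector} & A_1^2 & n-2 & 6\\
D_n,\ n\geq4\text{ even} & \text{spinor} & A_1^{s} & n/2 & 3s\\
D_n,\ n\geq5\text{ odd} & \text{spinor} & A_1^{s}A_3 & (n-3)/2 & 3s+15\\
E_6 & \text{order }3 & A_2^2 & 2 & 16\\
E_7 & \text{order }2 & A_1^3 & 4 & 9
\end{array}
$$

\begin{lemma}\label{lem8}
The numbers $s$, $t$ and $\dim G$ determine the row of the table, together with $n$ and $e$.
\end{lemma}

\begin{proof}
The inequality $t<3s$ holds exactly in the second, fifth and ninth rows, and these have different
values of $t$. The equality $t=3s$ holds exactly in the third and sixth rows, where $\dim G$ is
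$2s(4s+1)$ and $2s(4s-1)$ respectively.

In the four remaining rows $t>3s$. Among them, $E_6$ is the only case with $s=2$ and $t$ prime to
$3$. The fourth and seventh rows have different values of $t-3s$. The seventh row cannot agree with
the first, because $(s+1)(e^2-4)=12$ has no solution with $s\geq1$. The fourth row has the same
$(s,\,t)$ as the first row with $e=2$. But there $\dim G$ is $(2s+1)(4s+3)$ and $(2s+1)(2s+3)$
respectively, and $s\geq1$. Finally, within each row $s$ and $t$ determine the parameters.
\end{proof}

So $\M$ determines the universal cover $\widetilde G$, and the subgroup generated by $\delta$ in its
center, up to an automorphism of $\widetilde G$. The subgroup $\pi_1(G)$ of the center contains
$\delta$, and its order is known by Lemma \ref{lem6}. This determines it: either the center is
cyclic, or it is $(\Z/2\Z)^2$ and $\pi_1(G)$ is $\{0,\delta\}$ or the whole group. The Chevalley
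involution of $G$ takes $\delta$ to $-\delta$. Therefore $(G,\,\delta)$ is determined whenever
$\delta$ has order at most four.

\subsection{The degree in type $A$}

It remains to treat the groups $G$ isogenous to $\op{SL}_n$, with $\delta$ of order $e\geq5$. Here
$n\geq5$, and $G$ is already known. Replacing $\delta$ by $-\delta$ if necessary, we may assume that
the associated projective bundles come from vector bundles of degree $d$, where $0<d\leq n/2$. Put
$$
c\,:=\,(g-1)(n-1)+d\,.
$$
The following lemma shows that $\M$ determines $d$, and so it completes the proof of Theorem
\ref{thmA}. When $d$ is prime to $n$, this is the argument of \cite{HN}.

\begin{lemma}\label{lem9}
The least $j$ for which $b_j(\M^{rs})\neq b_j(\mathcal M^\delta_G)$ is $2c$.
\end{lemma}

\begin{proof}
For $2\leq k\leq n-2$ we have
\begin{equation}\label{e10}
(g-1)k(n-k)\,\geq\,(g-1)(n-1)+2(n-3)\,>\,c\,.
\end{equation}
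Consider a Harder--Narasimhan stratum whose filtration contains a subbundle of rank $k$ and degree
$d_1$. Its codimension is at least
$$
(g-1)k(n-k)+(nd_1-kd)\,,
$$
with equality for a filtration of length two; here $nd_1-kd>0$. The least positive value of
$nd_1-kd$ is $n-d$ for $k=1$, and it is $d$ for $k=n-1$. Together with \eqref{e10}, this shows that
the least codimension of an unstable stratum is $c$. The stratification is perfect over $\Q$
\cite{AB}. Hence the Betti numbers of $\mathcal M^{ss}$ and $\mathcal M^\delta_G$ agree below degree
$2c$ and differ in degree $2c$.

A strictly semistable vector bundle has a proper subbundle of the same slope. Its rank $k$ is
divisible by $e$, so $2\leq k\leq n-2$. By \eqref{e4} and \eqref{e10}, the strictly semistable locus
in $\mathcal M^{ss}$ has codimension greater than $c$. For a nontrivial semisimple element
$\gamma\in\op{PGL}_n$ we have $\dim\fg-\dim\fg^\gamma\geq2(n-1)$. So by \eqref{e3}, the stable
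bundles which are not regularly stable have codimension at least $2(g-1)(n-1)>c$. Consequently the
restriction
$$
H^j(\mathcal M^{ss},\,\Q)\,\longrightarrow\,H^j(\mathcal M^{rs},\,\Q)\,=\,H^j(\M^{rs},\,\Q)
$$
is an isomorphism for $j\leq2c$. This completes the proof.
\end{proof}

\begin{thebibliography}{BMP}

\bibitem[ABG]{ABG} D. Alfaya, I. Biswas and T. L. G\'omez, Isomorphisms between moduli stacks of
vector bundles with fixed determinant, arXiv:2511.20473.

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces,
\textit{Philos. Trans. Roy. Soc. London Ser. A} \textbf{308} (1983), 523--615.

\bibitem[BH]{BH} I. Biswas and N. Hoffmann, A Torelli theorem for moduli spaces of principal bundles
over a curve, \textit{Ann. Inst. Fourier} \textbf{62} (2012), 87--106.

\bibitem[BLR]{BLR} I. Biswas, S. Lawton and D. Ramras, Fundamental groups of character varieties:
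surfaces and tori, \textit{Math. Z.} \textbf{281} (2015), 415--425.

\bibitem[BMP]{BMP} I. Biswas, S. Mukhopadhyay and A. Paul, Fundamental groups of moduli of principal
bundles on curves, \textit{Geom. Dedicata} \textbf{214} (2021).

\bibitem[BFM]{BFM} A. Borel, R. Friedman and J. W. Morgan, Almost commuting elements in compact Lie
groups, \textit{Mem. Amer. Math. Soc.} \textbf{157} (2002), no. 747.

\bibitem[DW]{DW} W. G. Dwyer and C. W. Wilkerson, Normalizers of tori, \textit{Geom. Topol.}
\textbf{9} (2005), 1337--1380.

\bibitem[GM]{GM} W. M. Goldman and J. J. Millson, The deformation theory of representations of
fundamental groups of compact K\"ahler manifolds, \textit{Publ. Math. IH\'ES} \textbf{67} (1988),
43--96.

\bibitem[GLR]{GLR} C. Gu\'erin, S. Lawton and D. Ramras, Bad representations and homotopy of
character varieties, \textit{Ann. H. Lebesgue} \textbf{5} (2022), 93--140.

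\bibitem[HL]{HL} H. A. Hamm and L\^e D\~ung Tr\'ang, Rectified homotopical depth and Grothendieck
conjectures, in: \textit{The Grothendieck Festschrift}, Vol. II, Birkh\"auser, 1990, 311--351.

\bibitem[HN]{HN} G. Harder and M. S. Narasimhan, On the cohomology groups of moduli spaces of vector
bundles on curves, \textit{Math. Ann.} \textbf{212} (1975), 215--248.

\bibitem[LR]{LR} S. Lawton and D. Ramras, Covering spaces of character varieties, \textit{New York J.
Math.} \textbf{21} (2015), 383--416.

\bibitem[Li]{Li} J. Li, The space of surface group representations, \textit{Manuscripta Math.}
\textbf{78} (1993), 223--243.

\bibitem[Lu]{Lu} D. Luna, Slices \'etales, \textit{M\'em. Soc. Math. France} \textbf{33} (1973),
81--105.

\bibitem[Ra1]{Ra1} A. Ramanathan, Stable principal bundles on a compact Riemann surface,
\textit{Math. Ann.} \textbf{213} (1975), 129--152.

\bibitem[Ra2]{Ra2} A. Ramanathan, Moduli for principal bundles over algebraic curves I, II,
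\textit{Proc. Indian Acad. Sci. Math. Sci.} \textbf{106} (1996), 301--328 and 421--449.

\bibitem[Si]{Si} C. T. Simpson, Moduli of representations of the fundamental group of a smooth
projective variety II, \textit{Publ. Math. IH\'ES} \textbf{80} (1994), 5--79.

\bibitem[Wo]{Wo} J. A. Wolf, \textit{Spaces of constant curvature}, sixth edition, AMS Chelsea, 2011.

\end{thebibliography}

\end{document}
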